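# The Decidable Theories of Fitch-Style Löb Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitch-style modal lambda calculi for the axioms K, T and 4 can be normalized up to βη-equality. Löb's axiom brings with it a fixed-point equation, and one may ask for any notion of equality, however coarse, that contains this equation and is decidable. We show that such an equality exists only when the modality is nilpotent. Every decidable equational theory of the Fitch-style calculus for GL that is closed under type substitution identifies all terms of type $\Box^nA$, for some fixed $n$. No data types, recursive types or dependent types are involved. In the presence of the axiom R, that is, for guarded recursion, we also prove the converse. There is exactly one decidable theory for each $n$, and it is decided by normalizing up to $n$ locks. The intersection of these theories is the greatest undecidable theory, and it is the theory of the topos of trees. Erasing the modality yields a Scott–Curry theorem for simple types: every consistent theory of the λY-calculus that is closed under type substitution is undecidable.

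## 1 Introduction

A necessity modality $\Box$ lets a type record when, or under which assumptions, a value is available. In a Fitch-style calculus the modality is governed by a context delimiter 🔒, called a lock. The term former $\mathsf{box}$ places its body behind a new lock, and $\mathsf{unbox}$ gives access to a term formed in front of one. Different modal logics arise from different conventions about which locks may be crossed [6].

Valliappan, Ruch and Tomé Cortiñas [20] develop normalization by evaluation for the calculi of IK, IT, IK4 and IS4, and use it to decide βη-equality. They close by asking whether their approach extends to the axioms
$$\mathsf R: A\to\Box A\qquad\text{and}\qquad \mathsf{GL}:\Box(\Box A\to A)\to\Box A .$$
Together these amount to the strong Löb axiom, which Clouston [6] also singles out as further work. It is the type of the fixed-point operator of guarded recursion [15]:
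$$\mathsf{fix}:(\Box A\to A)\to A,\qquad\qquad \mathsf{fix}\,t\sim t\,(\mathsf{box}\,(\mathsf{fix}\,t)).$$

The equation does not terminate as a rewrite rule, but this alone does not preclude decidability. Naive η-expansion does not terminate either. One might also hope to gain decidability by adding equations, such as those that follow from uniqueness of fixed points.

Three negative results are known in this direction. Gratzer and Birkedal [9] prove that unfolding makes conversion undecidable in guarded type theories that have natural numbers and a type of streams. For the simply typed λ-calculus with an unguarded fixed-point operator Y, Statman [19] proves that conversion is undecidable, and Xiao and Sun [21] recently proved the same for equality of Böhm trees. The first result relies on data types. Each of the other two concerns one particular equality.

In this paper we treat all equalities at once. A *theory* is a congruence that contains β, η and the fixed-point equation, and is closed under weakening and type substitution. Its *index* is the least $n$ for which it identifies all terms of type $\Box^nA$, and is infinite if there is no such $n$. We prove the following.

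1. Every decidable theory of the calculus $\lambda_{\mathsf{GL}}$ for GL has finite index (Theorem 5).
2. A theory of the calculus $\lambda_{\mathsf{SL}}$ for R and GL together is decidable **if and only if** it has finite index. There is exactly one theory of each finite index (Theorems 9 and 11).
3. Every consistent theory of the λY-calculus is undecidable (Theorem 10).

The first result answers the question about GL negatively, for every equality that lets fixed points unfold and does not collapse the modality. The second says exactly how much of normalization survives. The third contains the undecidability of both conversion and Böhm-tree equality.

Section 2 outlines the two constructions on which the proofs rest. Section 3 carries them out, first for $\lambda_{\mathsf{GL}}$ and then for $\lambda_{\mathsf{SL}}$ and λY. Section 4 derives completeness for the topos of trees and bounds on the degrees of theories. Section 5 discusses consequences for languages with guarded recursion.

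## 2 Main Idea

**Streams that merge or part.** To refute decidability for all theories simultaneously, we build pairs of terms $t_e,u_e$ from two disjoint recursively enumerable (r.e.) sets $P$ and $Q$. For $e\in P$ the terms are convertible, so every theory identifies them. For $e\in Q$ some context sends them to $\mathsf{box}^d\,\mathsf{true}$ and $\mathsf{box}^d\,\mathsf{false}$, so no theory of infinite index identifies them.

The obstacle is that a simply typed program cannot run a machine and branch on the result. Our programs never branch. They represent an integer $a-b$ by a pair $[a,b]$ of Church numerals, and the two terms run *the same* recursive program, starting from $[1,0]$ and $[0,1]$. Multiplication preserves this mirror symmetry. Hence the two states become convertible as soon as the stored integer is multiplied by zero, although neither program can detect that event. A second factor controls whether their outputs differ.

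**Normalization up to a bound.** In a theory of index $n$, everything behind $n$ locks is irrelevant. Each unfolding of $\mathsf{fix}$ moves it behind one more lock, so $n$ unfoldings remove it from the relevant part of a term. That part then has a finite normal form.

To see that the theory makes no further identifications, we prove a Böhm theorem with an exact depth bound. Any difference between two such normal forms can be observed behind $n-1$ locks. Counting boxes would not give this bound, since $\mathsf{unbox}$ lets a path through a normal form move back across locks. We instead substitute for the base type a product with one component for each node of the path. Each component is delayed just enough for all answers to arrive at the same time.

## 3 Inseparability and Bounded Normalization

We begin with what the calculi have in common.

**Types, contexts and theories.** Types are given by
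$$A::=\iota\mid A\times B\mid A\to B\mid\Box A .$$
A context is a list of variable declarations and locks. Its *level* $|\Gamma|$ is the number of locks in it. Functions and pairs have the usual typing rules and βη-equations. *Conversion* $\sim$ is the congruence generated by these and the modal equations given below.

A term is *closed* if it is typed in the empty context. We write $A[B]$ and $t[B]$ for the result of substituting $B$ for $\iota$. We put $\mathsf{Bool}=\iota\to\iota\to\iota$, with $\mathsf{true}=\lambda xy.x$ and $\mathsf{false}=\lambda xy.y$.

**Definition 1.** A *theory* is a family of equivalence relations $\Gamma\vdash t\approx u:A$ that contains conversion, is compatible with all term formers, and is closed under weakening and type substitution. Its *index* is the least $n$ such that $\vdash\mathsf{box}^n\,\mathsf{true}\approx\mathsf{box}^n\,\mathsf{false}$, or $\infty$ if there is none.

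The next lemma, together with η, shows that this agrees with the description in the introduction.

**Lemma 1.** *In a theory of index at most $n$, any two terms $\Gamma\vdash t,u:A$ with $|\Gamma|\ge n$ are equal.*

*Proof.* We may assume that the index is $n$. Substitute $A$ for $\iota$ in the defining equation and weaken it to the part of $\Gamma$ in front of the last $n$ locks. Unboxing along these locks gives $\Gamma\vdash\mathsf{true}[A]\approx\mathsf{false}[A]$. Apply both sides to $t$ and $u$. ∎

**Definition 2.** Closed terms $t,u:A$ are *separable at depth $d$* if there are a type $B$ and a closed term $M:A[B]\to\Box^d\mathsf{Bool}$ such that
$$M\,t[B]\sim\mathsf{box}^d\,\mathsf{true}\qquad\text{and}\qquad M\,u[B]\sim\mathsf{box}^d\,\mathsf{false}.$$

A theory that identifies two terms separable at depth $d$ has index at most $d$.

### 3.1 The Calculus $\lambda_{\mathsf{GL}}$

#### 3.1.1 Terms and Equational Theory

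We extend the calculus for IK4 of [20] with products and a constant for Löb's axiom. Following [1], we give names to locks. The name on an $\mathsf{unbox}$ records where the context is cut, and so plays the role of the accessibility proof in [20].

$$\frac{\Gamma'\text{ has no lock}}{\Gamma,x:A,\Gamma'\vdash x:A}\qquad\frac{\Gamma,🔒_\kappa\vdash t:A}{\Gamma\vdash\mathsf{box}_\kappa\,t:\Box A}\qquad\frac{\Delta\vdash t:\Box A}{\Delta,🔒_\kappa,\Gamma'\vdash\mathsf{unbox}_\kappa\,t:A}$$
$$\Gamma\vdash\mathsf{lob}_A:\Box(\Box A\to A)\to\Box A$$

In the rule for $\mathsf{unbox}$, the context $\Gamma'$ is arbitrary. The name $\kappa$ is bound in $\mathsf{box}_\kappa\,t$, and we omit it when it is unused. Weakening inserts variable declarations anywhere, or adds an arbitrary context on the left. In particular, closed terms can be used in every context. The modal equations are β, η and unfolding:
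$$\mathsf{unbox}_\mu(\mathsf{box}_\kappa\,t)\sim t[\mu/\kappa],\qquad t\sim\mathsf{box}_\kappa(\mathsf{unbox}_\kappa\,t),$$
$$\mathsf{lob}\,t\sim\mathsf{box}_\kappa\big((\mathsf{unbox}_\kappa\,t)\,(\mathsf{box}\,(\mathsf{unbox}_\kappa(\mathsf{lob}\,t)))\big).$$
As usual, conversion is closed under weakening and under substitution of terms and types.

#### 3.1.2 Arithmetic

This part takes place in the simply typed fragment. Let $\mathsf{Nat}_A=(A\to A)\to A\to A$, with Church numerals $\overline n$ and the usual terms for successor, addition and multiplication. Let $\mathsf{Int}=\mathsf{Nat}_\iota\times\mathsf{Nat}_\iota$ and $[a,b]=\langle\overline a,\overline b\rangle$. There are closed terms $\oplus$ and $\otimes$ with
$$[a,b]\oplus[a',b']\sim[a+a',\,b+b'],\qquad[a,b]\otimes[a',b']\sim[aa'+bb',\,ab'+ba'].$$

A *counter* is a type $C$ with closed terms $\mathsf{zero}:C$ and $\mathsf{succ}:C\to C$. We write $\ulcorner n\urcorner=\mathsf{succ}^n\,\mathsf{zero}$. A function $f:\mathbb N^k\to\mathbb Z$ is *definable over $C$* if there is a closed $F:C\to\dots\to C\to\mathsf{Int}$ such that, for all $\vec n$,
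$$F\ulcorner n_1\urcorner\cdots\ulcorner n_k\urcorner\sim[a,b]\quad\text{for some }a,b\text{ with }a-b=f(\vec n).$$
It is *definable* if it is definable over some counter.

**Lemma 2.** *Integer polynomials are definable, and any two definable functions are definable over a common counter. If $f$ is definable, then so are*

- *the result of substituting polynomials with natural coefficients for its arguments;*
- *the functions $(m,\vec x)\mapsto\sum_{i<m}f(i,\vec x)$ and $(m,\vec x)\mapsto\prod_{i<m}f(i,\vec x)$.*

*Proof.* Each $\mathsf{Nat}_A$ is a counter with $\ulcorner n\urcorner\sim\overline n$. Write an integer polynomial as $p_+-p_-$, where $p_\pm$ have natural coefficients. Over $\mathsf{Nat}_\iota$ we can compute $[p_+(\vec n),p_-(\vec n)]$.

A product of two counters is a counter, componentwise, and its projections send $\ulcorner n\urcorner$ to $\ulcorner n\urcorner$. This gives a common counter.

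Let $F$ define $f$ over $C$. For substitution, use the counter $\mathsf{Nat}_C$. Compute the numeral of each polynomial, apply it to $\mathsf{succ}$ and $\mathsf{zero}$, and pass the results to $F$.

For the sum, use the counter $C\times\mathsf{Nat}_{C\times\mathsf{Int}}$ and the term
$$\lambda m\,\vec x.\ \pi_2\Big((\pi_2m)\ \big(\lambda p.\langle\mathsf{succ}(\pi_1p),\ \pi_2p\oplus F\,(\pi_1p)\,(\pi_1x_1)\cdots(\pi_1x_l)\rangle\big)\ \langle\mathsf{zero},[0,0]\rangle\Big).$$
After $j$ iterations the pair consists of $\ulcorner j\urcorner$ and a representation of the $j$th partial sum. For the product, replace $\oplus$ and $[0,0]$ by $\otimes$ and $[1,0]$. ∎

We use the Davis–Putnam–Robinson–Matiyasevich theorem [14]: every r.e. set has the form $\{e\mid\exists\vec x\in\mathbb N^k.\ p(e,\vec x)=0\}$ for an integer polynomial $p$.

**Lemma 3.** *For r.e. sets $P$ and $Q$ there are definable $f_P,f_Q:\mathbb N^2\to\mathbb Z$ such that*
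$$e\in P\iff\exists n.\ f_P(e,n)=0,\qquad e\in Q\iff\exists n.\ f_Q(e,n)\ne0 .$$

*Proof.* Choose polynomials $p$ and $q=q_+-q_-$ for $P$ and $Q$, with the same number $k\ge1$ of unknowns and with $q_\pm$ having natural coefficients.

The function $\delta(a,b)=\prod_{i<a}(b-i)$ is definable. It is zero if $b<a$ and positive otherwise. Hence
$$\chi(e,\vec x)=\delta(q_+^2+q_-^2,\ 2q_+q_-)$$
is definable, is positive when $q(e,\vec x)=0$, and is zero otherwise. Put
$$f_P(e,n)=\prod_{x_1,\dots,x_k<n}p(e,\vec x),\qquad f_Q(e,n)=\sum_{x_1,\dots,x_k<n}\chi(e,\vec x).$$
These have the required properties. They are definable by Lemma 2: take $k$ bounded products or sums, and then substitute $n$ for all the bounds. ∎

#### 3.1.3 Inseparability

**Proposition 4.** *Let $P$ and $Q$ be disjoint r.e. sets. From $e\in\mathbb N$ one can compute closed terms $t_e,u_e$ of type $\Box(\Box\iota\to\iota)\to\Box(\iota\to\iota)\to\Box\iota$ such that:*

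1. *if $e\in P$, then $t_e\sim u_e$;*
2. *if $e\in Q$, then $t_e$ and $u_e$ are separable at some depth.*

*None of the conversions involved uses an η-rule.*

*Proof.* Let $F_P$ and $F_Q$ define the functions of Lemma 3 over a common counter $C$.

*States.* Let $S=C\times C\times\mathsf{Int}$. Using patterns to abbreviate projections, define
$$\begin{aligned}\mathsf{step}&=\lambda\langle x,y,r\rangle.\ \langle x,\ \mathsf{succ}\,y,\ r\otimes F_P\,x\,y\rangle&&:S\to S,\\ \mathsf{out}&=\lambda\langle x,y,r\rangle.\ \pi_1(r\otimes F_Q\,x\,y)&&:S\to\mathsf{Nat}_\iota .\end{aligned}$$
Put
$$\sigma_n=\mathsf{step}^n\langle\ulcorner e\urcorner,\mathsf{zero},[1,0]\rangle,\qquad\sigma_n'=\mathsf{step}^n\langle\ulcorner e\urcorner,\mathsf{zero},[0,1]\rangle .$$
Swapping the components of the first argument of $\otimes$ swaps those of the result. By induction on $n$, there are therefore $a_n,b_n$ with
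$$\sigma_n\sim\langle\ulcorner e\urcorner,\ulcorner n\urcorner,[a_n,b_n]\rangle,\qquad\sigma'_n\sim\langle\ulcorner e\urcorner,\ulcorner n\urcorner,[b_n,a_n]\rangle,\qquad a_n-b_n=\prod_{i<n}f_P(e,i).\tag{1}$$
For the same reason, $\mathsf{out}\,\sigma_n\sim\overline{k_n}$ and $\mathsf{out}\,\sigma'_n\sim\overline{k'_n}$ for numbers satisfying
$$k_n-k'_n=(a_n-b_n)\,f_Q(e,n).\tag{2}$$

*Streams.* Let $\Xi$ be the context $c:\Box(\Box\iota\to\iota),\ g:\Box(\iota\to\iota)$. Write $c^\circ=\mathsf{unbox}_\kappa\,c$ and $g^\circ=\mathsf{unbox}_\kappa\,g$, and let $A=\Box S\to\iota$. In every context of the form $\Xi,🔒_\kappa,\Theta$ we have the terms
$$G=\lambda r\,s.\ c^\circ\Big(\mathsf{box}_\mu\big(\mathsf{out}\,(\mathsf{unbox}_\mu s)\ g^\circ\ \big((\mathsf{unbox}_\mu r)\,(\mathsf{box}\,(\mathsf{step}\,(\mathsf{unbox}_\mu s)))\big)\big)\Big):\Box A\to A,$$
$$R=\mathsf{unbox}_\kappa(\mathsf{lob}_A(\mathsf{box}_\kappa\,G)):A .$$
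In each of these contexts, unfolding and β give $R\sim G\,(\mathsf{box}\,R)$. For closed $\sigma:S$ put $W(\sigma)=R\,(\mathsf{box}\,\sigma)$. If $\mathsf{out}\,\sigma\sim\overline k$, it follows that
$$W(\sigma)\sim c^\circ\big(\mathsf{box}\,((g^\circ)^k\,W(\mathsf{step}\,\sigma))\big).\tag{3}$$
The inner occurrence of $W$ is again in a context of the stated form, so (3) can be iterated. Define
$$t_e=\lambda c\,g.\ \mathsf{box}_\kappa\,W(\sigma_0),\qquad u_e=\lambda c\,g.\ \mathsf{box}_\kappa\,W(\sigma'_0).$$

*The case $e\in P$.* Then $e\notin Q$, so $k_i=k'_i$ for all $i$ by (2). Some factor $f_P(e,i)$ vanishes, so $\sigma_n\sim\sigma'_n$ for some $n$ by (1). Apply (3) $n$ times to each term. The results have identical prefixes, followed by the convertible terms $W(\sigma_n)$ and $W(\sigma'_n)$. Hence $t_e\sim u_e$.

*The case $e\in Q$.* Then $e\notin P$, so $a_n\ne b_n$ for all $n$. By (2), $k_n\ne k_n'$ for some $n$. Thus the infinite words
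$$\omega=c\,g^{k_0}\,c\,g^{k_1}\cdots\qquad\text{and}\qquad\omega'=c\,g^{k'_0}\,c\,g^{k'_1}\cdots$$
differ. Choose a prefix $w_1\cdots w_L$ of $\omega$ that is not a prefix of $\omega'$. For $1\le i\le L+1$, let $d_i$ be the number of letters $c$ in $w_i\cdots w_L$, and put
$$B=\prod_{i=1}^{L+1}\Box^{d_i}\mathsf{Bool}.$$

Define closed terms $\hat c:\Box B\to B$ and $\hat g:B\to B$ by giving the components of $\hat c\,b$ and $\hat g\,b$. Component $L+1$ is $\mathsf{true}$ in both. For $i\le L$, component $i$ is as follows.

| | $w_i=c$ | $w_i=g$ |
|---|---|---|
| $\hat c\,b$ | $\mathsf{box}_\mu(\pi_{i+1}(\mathsf{unbox}_\mu b))$ | $\mathsf{box}^{d_i}\,\mathsf{false}$ |
| $\hat g\,b$ | $\mathsf{box}^{d_i}\,\mathsf{false}$ | $\pi_{i+1}\,b$ |

For a finite word $v$, let $v\{N\}$ be the term obtained by reading $c$ as $\hat c\,(\mathsf{box}\,-)$ and $g$ as $\hat g\,(-)$, and putting $N:B$ at the end. Suppose that $v$ has length at least $L+2-i$. Then
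$$\pi_i(v\{N\})\sim\begin{cases}\mathsf{box}^{d_i}\,\mathsf{true}&\text{if }w_i\cdots w_L\text{ is a prefix of }v,\\ \mathsf{box}^{d_i}\,\mathsf{false}&\text{otherwise.}\end{cases}\tag{4}$$
This follows by descending induction on $i$. For $i=L+1$ it holds because $v$ is nonempty. For $i\le L$, a first letter other than $w_i$ gives $\mathsf{box}^{d_i}\,\mathsf{false}$. The letter $w_i$ passes to component $i+1$ of the remainder, adding a box exactly when $w_i=c$.

By (3), $t_e[B]\,(\mathsf{box}\,\hat c)\,(\mathsf{box}\,\hat g)$ converts to terms $\mathsf{box}_\kappa(v\{N\})$ with $v$ an arbitrarily long prefix of $\omega$. The same holds for $u_e$ and $\omega'$. By (4), the term
$$M=\lambda x.\ \mathsf{box}_\kappa\big(\pi_1(\mathsf{unbox}_\kappa(x\,(\mathsf{box}\,\hat c)\,(\mathsf{box}\,\hat g)))\big)$$
separates $t_e$ and $u_e$ at depth $d_1+1$. ∎

**Theorem 5.** *Every theory of $\lambda_{\mathsf{GL}}$ of infinite index is undecidable. More generally, no decidable set of equations contains conversion and is contained in a theory of infinite index.*

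*Proof.* Take recursively inseparable r.e. sets $P$ and $Q$ [16]. Let $E$ be a set of equations lying between conversion and a theory of infinite index. By Proposition 4, the set $\{e\mid(t_e,u_e)\in E\}$ contains $P$ and is disjoint from $Q$. Hence it is undecidable, and so is $E$. ∎

In particular, no such theory has a computable normalization function, into finite syntactic normal forms, that is complete and adequate in the sense of [20].

### 3.2 Extending to the Calculus $\lambda_{\mathsf{SL}}$

#### 3.2.1 Terms and Equational Theory

The calculus $\lambda_{\mathsf{SL}}$ is Clouston's calculus for R [6, Section 5] together with constants $\mathsf{fix}_A:(\Box A\to A)\to A$. Locks are anonymous, and variables may cross them:
$$\frac{}{\Gamma,x:A,\Gamma'\vdash x:A}\qquad\frac{\Gamma,🔒\vdash t:A}{\Gamma\vdash\mathsf{box}\,t:\Box A}\qquad\frac{\Delta\vdash t:\Box A\qquad\Gamma'\text{ has no lock}}{\Delta,🔒,\Gamma'\vdash\mathsf{unbox}\,t:A}$$
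The modal equations are
$$\mathsf{unbox}\,(\mathsf{box}\,t)\sim t,\qquad t\sim\mathsf{box}\,(\mathsf{unbox}\,t),\qquad\mathsf{fix}\,t\sim t\,(\mathsf{box}\,(\mathsf{fix}\,t)).$$

Weakening now passes from $\Gamma$ to any context $\Gamma^+$ having $\Gamma$ as a subsequence. It preserves typing by induction on derivations. For $\mathsf{unbox}$, the part of $\Gamma$ before its last lock is a subsequence of the part of $\Gamma^+$ before its last lock. Substitution and subject reduction follow as usual.

By weakening, the side condition on $\mathsf{unbox}$ does not affect which terms are typable. It makes typing syntax-directed, so that every subterm occurrence has a definite context and level.

We translate $\lambda_{\mathsf{GL}}$ into $\lambda_{\mathsf{SL}}$ by erasing lock names and replacing $\mathsf{lob}_A$ by $\lambda f.\,\mathsf{box}\,(\mathsf{fix}_A(\mathsf{unbox}\,f))$. This preserves typing and conversion, because both sides of the unfolding equation convert to
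$$\mathsf{box}\,\big((\mathsf{unbox}\,t)\,(\mathsf{box}\,(\mathsf{fix}\,(\mathsf{unbox}\,t)))\big).$$
It also commutes with type substitution. Hence **Proposition 4 and Theorem 5 hold for $\lambda_{\mathsf{SL}}$.**

#### 3.2.2 Normal Forms

We first reduce to closed terms of product-free type. In any theory, an equation in context is equivalent to its closure under $\lambda$ and $\mathsf{box}$. Furthermore, every type is isomorphic to a finite product of product-free types, by currying and by distributing $A\to-$ and $\Box$ over products. These isomorphisms are given by closed terms that are mutually inverse up to conversion. So from any equation one can compute finitely many closed equations at product-free types that are jointly equivalent to it in every theory.

A product-free type can be written uniquely as
$$\vec A_0\to\Box(\vec A_1\to\Box(\cdots\Box(\vec A_r\to\iota)\cdots)),$$
where the lists $\vec A_s$ may be empty. We call $r$ its *rank*. For variables and arguments grouped in the same way, we write
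$$\begin{aligned}\Lambda\vec x.\,b&=\lambda\vec x_0.\,\mathsf{box}\,\lambda\vec x_1.\cdots\mathsf{box}\,\lambda\vec x_r.\,b,\\ v\cdot\vec a&=\mathsf{unbox}\big(\cdots\mathsf{unbox}(\mathsf{unbox}(v\,\vec a_0)\,\vec a_1)\cdots\big)\,\vec a_r .\end{aligned}$$
Then $(\Lambda\vec x.\,b)\cdot\vec a$ β-reduces to $b[\vec a/\vec x]$, and $v\sim\Lambda\vec x.\,v\cdot\vec x$ by η. If $v\cdot\vec a$ is at level $\ell$, then the arguments $\vec a_s$ are at level $\ell-(r-s)$.

**Definition 3.** Let $\Gamma\vdash t:A$, with $\Gamma$ and $A$ product-free. The *reach* of $t$ is $|\Gamma|$ plus the rank of $A$.

- The term $t$ is *$n$-normal* if its reach is at least $n$, or if $t=\Lambda\vec x.\,h\cdot\vec a$ where $h$ is a variable and all the arguments are $n$-normal.
- Two $n$-normal terms of the same context and type *agree* if their reach is at least $n$, or if, after naming their binders alike, they have the same head variable and their corresponding arguments agree.

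Agreement is decidable.

**Lemma 6.** *From $n$ and a closed term of product-free type, one can compute a convertible $n$-normal term.*

*Proof.* Replace every $\mathsf{fix}_A$ by the convertible closed term
$$\lambda f.\ f\,(\mathsf{box}\,(f\,(\mathsf{box}\,(\cdots f\,(\mathsf{box}\,(\mathsf{fix}_A\,f))\cdots)))),$$
with $n$ boxes. Now every occurrence of $\mathsf{fix}$ is at level at least $n$. Weakening and substitution never lower the level of an occurrence, so β-reduction preserves this property.

Compute a β-normal form, treating $\mathsf{fix}$ as an inert constant. This terminates, because β-reduction is simulated in the simply typed calculus. For the simulation, read $\Box A$ as $\iota\to A$, $\mathsf{box}$ as a vacuous abstraction, and $\mathsf{unbox}$ as application to a fixed variable.

It remains to η-expand. A variable has an $n$-normal η-expansion, by induction on its type. Consider a β-normal term $b$ with the above property, in a product-free context and at a product-free type. We use induction on its size.

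If the reach of $b$ is at least $n$, there is nothing to do. Otherwise $b$ consists of abstractions and boxes, followed by a series of eliminations applied to a head. The level of the head is at most the reach of $b$, so the head is a variable $h$ and not $\mathsf{fix}$. Consequently none of these eliminations is a projection, and the arguments have product-free types. By η, $b$ converts to $\Lambda\vec x.\,h\cdot\vec a$, where each argument is either a proper subterm of $b$ or a new variable. Both kinds can be made $n$-normal. ∎

**Lemma 7.** *Agreeing $n$-normal terms are equal in every theory of index at most $n$.*

*Proof.* By induction on agreement. If the reach is at least $n$, then the bodies of $\Lambda\vec x.\,t\cdot\vec x$ and $\Lambda\vec x.\,u\cdot\vec x$ are at level at least $n$, and Lemma 1 applies. Otherwise use the induction hypothesis and compatibility. ∎

#### 3.2.3 Separation

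**Proposition 8.** *Closed $n$-normal terms $t$ and $u$ that do not agree are separable at depth $n-1$.*

*Proof.* Put $m=n-1$. Following the disagreement gives pairs $(t_0,u_0)=(t,u),\dots,(t_L,u_L)$ with these properties.

- The terms $t_i$ and $u_i$ have a common context of level $j_i$, a common type $A_i$, and reach $\ell_i\le m$.
- They have the forms $t_i=\Lambda\vec x^{\,i}.\,h_i\cdot\vec a^{\,i}$ and $u_i=\Lambda\vec x^{\,i}.\,h'_i\cdot\vec b^{\,i}$.
- For $i<L$ we have $h_i=h'_i$, and $(t_{i+1},u_{i+1})$ is a pair of corresponding arguments. In particular $j_{i+1}\le\ell_i$.
- Finally, $h_L\ne h'_L$.

Call the variables in $\vec x^{\,0},\dots,\vec x^{\,L}$ *path variables*, and take them to be distinct. Since $t$ and $u$ are closed, the heads $h_i,h_i'$ and all free variables of $t_i,u_i$ occur among $\vec x^{\,0},\dots,\vec x^{\,i}$. Put
$$B=\prod_{i=0}^L\Box^{m-\ell_i}\mathsf{Bool}.$$
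After substituting $B$ for $\iota$, we continue to group $\Lambda$ and $\cdot$ according to the original types.

We define closed terms $\mathsf{test}_i:A_i[B]\to\Box^{m-j_i}\mathsf{Bool}$, and a closed term $\hat x:D[B]$ for each path variable $x:D$:
$$\mathsf{test}_i=\lambda v.\ \mathsf{box}^{\ell_i-j_i}\big(\pi_i(v\cdot\widehat{\vec x^{\,i}})\big),\qquad\hat x=\Lambda\vec z.\ \langle p_0,\dots,p_L\rangle .$$
The components of $\hat x$ are
$$p_i=\begin{cases}\mathsf{unbox}^{\ell_i-j_{i+1}}(\mathsf{test}_{i+1}\,z)&\text{if }i<L\text{ and }x=h_i,\\ \mathsf{box}^{m-\ell_L}\,\mathsf{true}&\text{if }i=L\text{ and }x=h_L,\\ \mathsf{box}^{m-\ell_i}\,\mathsf{false}&\text{otherwise.}\end{cases}$$
In the first case, $z$ is the member of $\vec z$ at the position that $t_{i+1}$ occupies in $\vec a^{\,i}$.

This definition is well founded. The term $\mathsf{test}_i$ uses $\hat x$ only for $x$ in $\vec x^{\,i}$. Such an $x$ can equal $h_{i'}$ only for $i'\ge i$, so $\hat x$ uses only tests with subscript greater than $i$.

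The terms are also well typed. In $\mathsf{test}_i$, the number $\ell_i-j_i$ of boxes is the rank of $A_i$, which is the number of unboxings in $v\cdot\widehat{\vec x^{\,i}}$. In the first case of $p_i$, exactly $\ell_i-j_{i+1}$ locks follow the declaration of $z$. Removing that many boxes from $\Box^{m-j_{i+1}}\mathsf{Bool}$ leaves $\Box^{m-\ell_i}\mathsf{Bool}$, as required.

Write $s^*$ for $s[B]$ with $\hat x$ substituted for each free path variable $x$, and write $\twoheadrightarrow$ for β-reduction. We claim that
$$\mathsf{test}_i\,t_i^*\twoheadrightarrow\mathsf{box}^{m-j_i}\,\mathsf{true},\qquad\mathsf{test}_i\,u_i^*\twoheadrightarrow\mathsf{box}^{m-j_i}\,\mathsf{false}.$$
We argue by descending induction on $i$. In all cases,
$$\mathsf{test}_i\,t_i^*\twoheadrightarrow\mathsf{box}^{\ell_i-j_i}\big(\pi_i(\hat h_i\cdot(\vec a^{\,i})^*)\big),$$
and likewise for $u_i$ with $h_i'$ and $\vec b^{\,i}$.

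For $i=L$, component $L$ of $\hat h_L$ is $\mathsf{box}^{m-\ell_L}\,\mathsf{true}$. Since $h_L'\neq h_L$, component $L$ of $\hat h'_L$ is $\mathsf{box}^{m-\ell_L}\,\mathsf{false}$. This proves the claim for $L$.

For $i<L$, the induction hypothesis lets the reduction continue:
$$\mathsf{box}^{\ell_i-j_i}\,\mathsf{unbox}^{\ell_i-j_{i+1}}(\mathsf{test}_{i+1}\,t^*_{i+1})\twoheadrightarrow\mathsf{box}^{\ell_i-j_i}\,\mathsf{unbox}^{\ell_i-j_{i+1}}\,\mathsf{box}^{m-j_{i+1}}\,\mathsf{true}\twoheadrightarrow\mathsf{box}^{m-j_i}\,\mathsf{true}.$$
The calculation for $u_i$ is the same, with $\mathsf{false}$.

Since $j_0=0$, the claim and subject reduction show that $\mathsf{test}_0$ separates $t$ and $u$ at depth $m$. ∎

**Theorem 9.** *A theory of $\lambda_{\mathsf{SL}}$ is decidable if and only if its index is finite. In a theory of index $n$, two closed terms of product-free type are equal if and only if their $n$-normal forms agree. Hence there is at most one theory of index $n$, and it is decidable uniformly in $n$.*

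*Proof.* Theories of infinite index are undecidable by Section 3.2.1. Consider a theory of index $n$, and compute $n$-normal forms by Lemma 6. If they agree, the terms are equal by Lemma 7. If they do not, then equality of the terms would force the index to be at most $n-1$, by Proposition 8. Every equation reduces effectively to finitely many of this kind, by Section 3.2.2. ∎

### 3.3 Extending to the λY-Calculus

The λY-calculus is the simply typed calculus with constants $\mathsf Y_A:(A\to A)\to A$ and the equation $\mathsf Y\,t\sim t\,(\mathsf Y\,t)$. Theories are defined as before. A theory is *consistent* if it does not identify all terms of the same context and type. As in Lemma 1, this is equivalent to $\mathsf{true}\not\approx\mathsf{false}$.

**Theorem 10.** *Every consistent theory of the λY-calculus is undecidable, with or without product types.*

*Proof.* Erase $\Box$, locks, $\mathsf{box}$ and $\mathsf{unbox}$, and replace $\mathsf{fix}$ by $\mathsf Y$. This preserves typing and conversion, and commutes with type substitution. By Proposition 4, the erasures of $t_e$ and $u_e$ are convertible for $e\in P$. For $e\in Q$, identifying them gives $\mathsf{true}\approx\mathsf{false}$. Conclude as in Theorem 5.

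The proof of Proposition 4 uses only the projection laws for pairs, and pairs with these laws are definable in the product-free calculus. For $a:\vec A\to\iota$ and $b:\vec B\to\iota$, take $\lambda s\,\vec x\,\vec y.\ s\,(a\,\vec x)\,(b\,\vec y)$, with $s:\mathsf{Bool}$. A projection supplies $\mathsf{true}$ or $\mathsf{false}$ for $s$, and fills the unused arguments with $\mathsf Y(\lambda x.x)$. ∎

Closure under type substitution cannot be dropped. Interpreting $\iota$ as the two-element chain, with monotone functions and least fixed points, gives a decidable congruence that distinguishes $\mathsf{true}$ from $\mathsf{false}$.

## 4 Completeness, Degrees and Logical Applications

**Completeness for the topos of trees.** The topos of trees $\mathcal S$ consists of the presheaves on the chain $1<2<\cdots$. The modality and its left adjoint are given by
$$(\Box X)(1)=1,\qquad(\Box X)(k+1)=X(k),\qquad(\blacklozenge X)(k)=X(k+1).$$
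Interpreting locks by $\blacklozenge$ gives a model of the calculus for R [6, Section 5], and guarded fixed points exist in it [4]. Thus $\mathcal S$ is a model of $\lambda_{\mathsf{SL}}$.

Let $\mathcal T_n$ consist of the equations $\Gamma\vdash t\approx u:A$ whose sides have the same denotation at all stages $k\le n-|\Gamma|$, for every interpretation of $\iota$. The intersection $\mathcal T_\omega=\bigcap_n\mathcal T_n$ is the set of equations valid in $\mathcal S$.

**Theorem 11.** *The decidable theories of $\lambda_{\mathsf{SL}}$ are exactly $\mathcal T_0\supsetneq\mathcal T_1\supsetneq\cdots$, where $\mathcal T_n$ has index $n$. The theory $\mathcal T_\omega$ is the greatest theory of infinite index.*

*Proof.* Each $\mathcal T_n$ contains conversion and is closed under type substitution. It is closed under weakening, which precomposes with a morphism and does not lower the level.

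At stage $k$, the denotation of $\mathsf{box}\,t$ depends only on that of $t$ at stage $k-1$. The denotation of $\mathsf{unbox}\,t$ depends only on that of $t$ at stage $k+1$. These shifts match the changes of level. The other term formers use only stages up to $k$. So $\mathcal T_n$ is a theory.

The terms $\mathsf{box}^d\,\mathsf{true}$ and $\mathsf{box}^d\,\mathsf{false}$ always coincide at stages up to $d$. They differ at stage $d+1$ when $\iota$ is the constant two-element presheaf. Hence $\mathcal T_n$ has index $n$, and $\mathcal T_\omega$ has infinite index. Theorem 9 gives the first assertion.

Suppose that a theory of infinite index identifies two closed terms of product-free type. By Proposition 8 their $n$-normal forms agree for every $n$. By Lemma 7 the equation belongs to every $\mathcal T_n$. ∎

Consequently, any equation that fails in the topos of trees forces some $\Box^n$ to collapse. Pulling the theories $\mathcal T_n$ and $\mathcal T_\omega$ back along the translation of Section 3.2.1 shows that $\lambda_{\mathsf{GL}}$ has decidable theories of every finite index, and that its conversion has infinite index. The hypothesis of Theorem 5 therefore cannot be replaced by a finite lower bound on the index.

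**Degrees of theories.** Theories of infinite index behave like consistent extensions of arithmetic.

**Theorem 12.** *In $\lambda_{\mathsf{GL}}$ and $\lambda_{\mathsf{SL}}$, every r.e. theory of infinite index is $\Sigma^0_1$-complete, and some theory of infinite index has low Turing degree. The theory $\mathcal T_\omega$ is $\Pi^0_1$-complete.*

*Proof.* Take $P$ and $Q$ effectively inseparable. An r.e. set that contains $P$ and is disjoint from $Q$ is creative, and hence $\Sigma^0_1$-complete [16]. Proposition 4 gives the first assertion.

The theories of infinite index form a nonempty $\Pi^0_1$ class, since each defining condition concerns finitely many equations. By the low basis theorem, such a class has a low member [11].

The theory $\mathcal T_\omega$ is $\Pi^0_1$ because the $\mathcal T_n$ are uniformly decidable. For hardness, take $P=\emptyset$ and let $Q$ be the halting set. If $e\in Q$, then $t_e$ and $u_e$ are separable, so they differ in $\mathcal T_\omega$. If $e\notin Q$, then $k_i=k'_i$ for all $i$. After $n$ applications of (3), the two terms differ only behind $n$ locks. By Lemma 1 they are equal in every $\mathcal T_n$. ∎

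In particular, the equations valid in the topos of trees have no complete r.e. axiomatization, even over a single uninterpreted base type.

**Cartesian closed categories with fixed points.** For pure simply typed terms, the equations valid in a cartesian closed category that is not a preorder are exactly the βη-equations [17], and so are decidable. A fixed-point operator reverses this in every such category.

**Corollary 13.** *Let $\mathcal C$ be a cartesian closed category with maps $\mathsf Y_X:X^X\to X$ satisfying the fixed-point equation. If $\mathcal C$ is not a preorder, then it is undecidable whether a λY-equation holds in $\mathcal C$ under all interpretations of $\iota$.*

*Proof.* These equations form a theory. If it identified $\mathsf{true}$ and $\mathsf{false}$, then the two projections $X\times X\to X$ would coincide for every $X$, and $\mathcal C$ would be a preorder. Apply Theorem 10. ∎

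## 5 Programming-Language Applications

**Guarded type theories.** The no-go theorem of Gratzer and Birkedal, in the form proved in their errata [9], has three hypotheses. There is a type of guarded streams of natural numbers, $\mathsf{next}$ is injective on closed terms, and Löb induction unfolds. Proposition 4 removes the need for the first.

**Corollary 14.** *Suppose that $\lambda_{\mathsf{GL}}$ has a computable interpretation in a typed language whose equality is a congruence. Suppose that the interpretation preserves application, as well as the conversions generated by the β-rules and unfolding. Suppose also that equality of interpreted terms is stable under substitution for $\iota$. If the interpretations of $\mathsf{box}^d\,\mathsf{true}$ and $\mathsf{box}^d\,\mathsf{false}$ are distinct for every $d$, then equality in the language is undecidable.*

*Proof.* By Proposition 4, the interpretations of $t_e$ and $u_e$ are equal for $e\in P$ and distinct for $e\in Q$. ∎

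Stability holds when $\iota$ is interpreted as a type variable that can be instantiated with the interpreted types. Thus neither removing data types and universes nor dropping η restores decidability. Under these hypotheses, a language with decidable definitional equality must restrict unfolding itself, as the calculi of [1, 9] do.

**Bounded equivalence checking.** On the positive side, Lemma 6 and Proposition 8 give an algorithm for comparing $\lambda_{\mathsf{SL}}$ programs up to a given time $n$. It either establishes that they are equal at the first $n$ stages of the topos of trees, or constructs a context that distinguishes them. Increasing $n$ eventually detects every inequivalence. By Theorem 11, these bounded comparisons are the only decidable theories available.

## 6 Related and Further Work

**Fitch-style and Löb calculi.** The Löb-free calculi are those of Clouston [6] and of Valliappan, Ruch and Tomé Cortiñas [20]. Kavvos [12] studies a dual-context calculus for GL and its modal fixed points. Gratzer and Birkedal [9] obtain a guarded form of canonicity by bounding the number of steps, an idea related to our bounded normal forms. Gratzer [10] derives Löb induction from other primitives, so as to avoid the obstruction posed by definitional unfolding.

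**Inseparable streams.** Using recursively inseparable sets to obtain streams that either merge or differ is due to Berger and Setzer [3], whom the errata of [9] follow. Those arguments execute a machine using the data types of the language. Our contribution here is the mirror-image construction, which makes two pure simply typed states convertible without a test. Theorem 10 is a typed counterpart of the Scott–Curry theorem for the untyped calculus [2, Section 6.6].

**Recursion schemes.** Xiao and Sun [21] prove that tree equivalence of higher-order recursion schemes is $\Pi^0_1$-complete, already for safe schemes of order four. Several of our arithmetic ingredients appear in their proof: integers as pairs of Church numerals, comparison of the two components through unary output, and a falling product as a zero test. They adapt the last of these from Boiret, Piórkowski and Schmude [5]. Their reduction concerns equality of trees, and Statman's [19] concerns conversion. Proposition 4 covers both in one construction, together with every other consistent theory, although we do not retain their bound on the order. Using numerals at different types goes back to [8]. Hilbert's tenth problem was applied to recursion schemes by Kobayashi [13].

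**Separation.** Separating terms after a type substitution follows Statman's typical ambiguity theorem [18] and the typed Böhm theorem of Došen and Petrić [7]. The new point in Proposition 8 is the exact modal depth, on which the classification depends.

**Further questions.** For $\lambda_{\mathsf{GL}}$ without R, we have not classified the theories of finite index or shown that all of them are decidable. Normal forms there also record which locks each $\mathsf{unbox}$ crosses, and a theory may forget part of this information. Our construction uses Löb's axiom at one fixed type of fairly high order, and we do not know the least order at which Proposition 4 holds. The proofs have not been mechanized.
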